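# Inflation Compactification as a Ghost-Free Global Attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A higher-dimensional cosmology is constructed in which three dimensions inflate, the others contract exponentially, and the contraction ends by itself at a stable radius. The theory contains a unit timelike vector, a scalar coupled to its expansion, and three axions. At short wavelengths it has no ghost, gradient instability or superluminal mode on any background. On a torus, every expanding homogeneous solution with untilted vector tends to inflation compactification, whatever its initial anisotropy, at rates fixed by the couplings. When the extra dimensions form a sphere with flux, every such solution is trapped at a single radius, so there is no overshoot. Solutions that start at large radius first pass through an arbitrarily long inflationary stage. For small residual vacuum energy the expansion then decelerates on average, and it ends in a slow four-dimensional de Sitter phase with static extra dimensions. All results are analytic and hold on an explicit region of couplings with nonempty interior, for any number of extra dimensions on the torus and at least two on the sphere.

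**Key Words:** Inflation compactification, Einstein-aether theory, Stabilization of extra dimensions

## I. INTRODUCTION

If the ordinary dimensions inflate while the extra ones shrink exponentially, a single process explains the sizes of both [1,2]. Benisty and Guendelman [3] obtained such an inflation compactification from dynamical space time theory. A negative vacuum energy and a bounce confine the total volume, so that an initial shear never decays, and the epoch ends when a scalar field raises the vacuum energy.

Three problems remain in that construction. The division into three equally expanding and $d$ equally contracting dimensions is put into the initial data. The null energy condition is violated, and the perturbations are not examined. After the exit the extra dimensions expand again, and a Casimir force is suggested, but not shown, to prevent this.

Other approaches address parts of these problems. Einstein–Gauss–Bonnet gravity has exponential solutions that are local attractors [4]. De Felice and Larrouturou [5] found a window in which those with contracting extra dimensions have no tensor ghost, although the speed of gravitational waves is then modified. They also found that the solutions with static extra dimensions are unstable or have a ghost. Form fields [6] and higher-order curvature terms [7] can keep the extra dimensions nearly frozen during inflation. Spatial curvature can trap the radius for suitable initial data [8], which alleviates the overshoot problem [9].

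Here we solve the three problems together, in one theory with constant couplings. We replace the Lagrange multiplier vector of [3] by a propagating unit vector and add three axions. Inflation compactification becomes a global attractor of the homogeneous dynamics, and all short-wavelength modes are healthy. The inequality that makes the extra dimensions contract also removes the runaway to infinite radius, so that a flux stabilizes them for all initial data. We know of no earlier model with this combination of properties.

## II. THE BASIS OF THE MECHANISM

### A. The geometry

We take $n=3+d$ spatial dimensions and set $8\pi G=1$. On a torus, the general homogeneous metric without shift is

$$
\mathrm ds^2=-N^2\mathrm dt^2+R^2\,\mathrm dx^TM\,\mathrm dx+r^2(\mathrm dy+B\,\mathrm dx)^TS\,(\mathrm dy+B\,\mathrm dx). \tag{1}
$$

Here $M$ and $S$ are positive matrices of unit determinant and sizes $3$ and $d$, and $B$ is a $d\times3$ matrix. Any positive $n\times n$ matrix has this block form, so no isotropy is assumed. When the extra dimensions form a sphere, $d\ge2$, the last term is replaced by $r^2\mathrm d\Omega_d^2$, and $S$ and $B$ are absent. We put $N=1$ except when varying it, and define

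$$
a=\ln R,\quad b=\ln r,\quad V=e^\tau=R^3r^d,\quad \Delta=a-b,\quad \theta=\dot\tau .
$$

With $|\dot M|^2=\frac14\operatorname{tr}[(M^{-1}\dot M)^2]$, and likewise for $S$, the squared shear is

$$
\sigma_{ij}\sigma^{ij}=\frac{3d}{n}\dot\Delta^2+|\dot M|^2+|\dot S|^2+\frac{r^2}{2R^2}\operatorname{tr}(M^{-1}\dot B^TS\dot B). \tag{2}
$$

### B. Einstein equations

Suppose first that the slices are flat and the pressure is isotropic, as in [3,10]. The trace-free Einstein equations say that $V\sigma^i{}_j$ is constant. The principal expansion rates therefore obey

$$
H_i-H_j=\frac{\text{const}}{V}. \tag{3}
$$

While $V$ is bounded, an anisotropy among the three large dimensions does not decay. Once $V$ grows exponentially, all rates become equal and the extra dimensions expand. An anisotropic stress is needed to avoid both outcomes.

Next let $R\propto e^{Ht}$ and $r\propto e^{-ht}$, with $H,h>0$ and flat slices. In an orthonormal frame the Ricci tensor has $\mathcal R_{00}=-3H^2-dh^2$, and $\mathcal R_{yy}=-h\theta$ along an extra dimension. Hence

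$$
\mathcal R_{00}+\mathcal R_{yy}=-3H(H+h)<0. \tag{4}
$$

Any such model must violate the null energy condition, and so its perturbations have to be checked.

## III. INFLATION FROM A SCALAR COUPLED TO THE AETHER

### A. The action

In signature $(-+\dots+)$ we take

$$
\begin{aligned}
\mathcal L={}&\frac12\mathcal R-\frac{c_1}{4}F_{\mu\nu}F^{\mu\nu}-\frac{c_2}{2}(\nabla\!\cdot u)^2-\beta\,(\nabla\!\cdot u)\,u^\mu\partial_\mu\phi\\
&-\frac12(\partial\phi)^2-\frac12e^{2\lambda\phi}\sum_{I=1}^3(\partial\psi^I)^2-\Lambda-\frac{1}{2\,d!}G_{(d)}^2 .
\end{aligned}\tag{5}
$$

The vector $u^\mu$ is a future-directed unit aether [11], with $F_{\mu\nu}=\partial_\mu u_\nu-\partial_\nu u_\mu$. The $\psi^I$ are periodic scalars, and $G_{(d)}$ is a $d$-form field strength.

The ingredients have precedents. A scalar was coupled to $\nabla\cdot u$ in [12], and a preferred frame was used to violate the null energy condition in [13]. Linear profiles for three scalars appear in solid inflation [14]. An exponential kinetic function sustains shear in anisotropic inflation [15]. The flux compactification is that of [16].

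Let $\Lambda,\lambda>0$, and define

$$
\xi=\frac{n\lambda\beta-1}{3n\lambda^2+d},\qquad s=\lambda\beta-\frac13,\qquad C_4=\frac23+c_2+\beta^2 .
$$

We assume

$$
\frac12\le c_1\le1,\qquad c_2>0,\qquad \frac13<\xi<1, \tag{6}
$$

and, for the sphere only,

$$
\lambda^2C_4>\frac43\Big(s+\frac12\Big)^2. \tag{7}
$$

The last condition always holds for large enough $c_2$. An example valid for every $d$ is

$$
c_1=\tfrac34,\quad c_2=2,\quad \lambda=\tfrac12,\quad \beta=\tfrac32 . \tag{8}
$$

It has $\xi=(3d+5)/(7d+9)$, and (7) reads $59/48>121/108$.

### B. Equations of motion

We give the axions three linearly independent windings. After a linear change of coordinates, $\psi^I=x^I$. We take $\phi=\phi(t)$ and an untilted aether, $u=N^{-1}\partial_t$. The form field is zero on the torus. On the sphere it is $Q\ne0$ times the unit volume form, which solves its equation identically.

For the remaining fields this is the general ansatz invariant under translations, spatial inversion and the rotations of the sphere, when these are combined with shifts and sign reversal of the axions. We may therefore vary the reduced action.

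The coupling $\beta$ completes a square:

$$
\tfrac12\dot\phi^2-\beta\theta\dot\phi=\tfrac12\dot\Phi^2-\tfrac12\beta^2\theta^2,\qquad \Phi=\phi-\beta\tau .
$$

The matrix $B$ is cyclic, and we eliminate it at fixed momentum $\Pi$. With $C=\frac{n-1}{n}+c_2+\beta^2$, the result is

$$
L=\frac{V}{2N}\mathcal K-NVW,\qquad 
\mathcal K=-C\dot\tau^2+\dot\Phi^2+\frac{3d}{n}\dot\Delta^2+|\dot M|^2+|\dot S|^2. \tag{9}
$$

The potential is $W=\Lambda+W_\psi+W_\Pi$ on the torus and $W=\Lambda+W_\psi+P$ on the sphere, where

$$
\begin{gathered}
W_\psi=\tfrac12e^{2w}\operatorname{tr}M^{-1},\qquad w=\lambda\phi-a,\\
W_\Pi=e^{2\Delta-2\tau}\operatorname{tr}(\Pi^TS^{-1}\Pi M),\\
P(b)=\tfrac12Q^2e^{-2db}-\tfrac12d(d-1)e^{-2b}.
\end{gathered}\tag{10}
$$

The term $W_\Pi$ equals one half of the last term of (2).

In all cases below $W>0$. The constraint $\mathcal K=-2W$ then prevents $\theta$ from vanishing. We call a solution *expanding* if $\theta>0$.

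To control the solutions globally we adapt the time variable to a scaling symmetry, as is done for Bianchi models [17]. Suppose that $\mathcal K=-A\dot T^2+|\dot z|^2$, where $A>0$, the variable $z$ lies in a complete Riemannian manifold, and $T-\tau$ is a function of $z$. Put

$$
\mathrm d\hat t=e^{T-\tau}\mathrm dt,\qquad \hat W=e^{2(\tau-T)}W,\qquad \vartheta=T',
$$

where a prime denotes $\mathrm d/\mathrm d\hat t$. The Lagrangian becomes $e^T[\frac12(-A\vartheta^2+|z'|^2)-\hat W]$. With $z''$ the covariant acceleration, its constraint and equations are

$$
A\vartheta^2=|z'|^2+2\hat W,\qquad z''+\vartheta z'+\nabla\hat W=0,\qquad A\vartheta'=-|z'|^2+\partial_T\hat W. \tag{11}
$$

Neither $\dot T$ nor $\dot\tau$ vanishes on the cone $\mathcal K<0$, and they agree when $\dot z=0$. Expanding solutions therefore have $\vartheta>0$.

A family of such variables is obtained as follows. For a constant $\eta$, put

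$$
Y=\Delta-\eta\tau,\qquad s_\eta=\lambda\beta-\frac{1+d\eta}{n}.
$$

Since $a=(\tau+d\Delta)/n$, we have $\lambda\Phi=w+\frac dnY-s_\eta\tau$. Completing the square in $\dot\tau$ gives $z=(w,Y,M,S)$ and

$$
A=C-\frac{s_\eta^2}{\lambda^2}-\frac{3d\eta^2}{n},\qquad 
T=\tau+\frac1A\Big[\frac{s_\eta}{\lambda^2}\,w+\frac dn\Big(\frac{s_\eta}{\lambda^2}-3\eta\Big)Y\Big], \tag{12}
$$

$$
|\dot z|^2=\lambda^{-2}\Big(\dot w+\frac dn\dot Y\Big)^2+\frac{3d}{n}\dot Y^2+A(\dot T-\dot\tau)^2+|\dot M|^2+|\dot S|^2 .
$$

For $A>0$ this metric is a product of a Euclidean plane and symmetric spaces, so it is complete.

### C. Propagating modes

Up to a total derivative, the Lagrangian (5) is at most quadratic in first derivatives, with coefficients that contain no derivatives. The two-derivative part of its second variation, at any point of any solution, is therefore that of flat space in the rest frame of the aether. This part governs the short-wavelength modes.

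In it the axions and the form field decouple, and they are luminal with the standard sign. The tensor modes are those of general relativity.

In the vector sector, let $N_i$ be the transverse shift and $v_i$ the transverse part of $u_i$. In the gauge where the spatial metric has no vector part,

$$
\mathcal L_V=\tfrac14(\partial_iN_j)^2+\tfrac{c_1}{2}\big[\dot v_i^2-(\partial_iv_j)^2\big].
$$

Thus $N_i=0$, and $v_i$ is luminal with positive energy.

In the scalar sector we choose the gauge $u_i=0$, $g_{ij}=e^{2\zeta}\delta_{ij}$, with lapse $1+\alpha$. Let $Z=(n-1)\zeta$ and $\varphi=\delta\phi$. We trade the scalar shift for the perturbed expansion $K=n\dot\zeta-\partial_iN^i$. Then

$$
\begin{aligned}
\mathcal L_S={}&\frac{n}{2(n-1)}\dot Z^2-K(\dot Z+\beta\dot\varphi)-\frac{c_2}{2}K^2+\frac12\dot\varphi^2-\frac12(\partial_i\varphi)^2\\
&+\partial_i\alpha\,\partial_iZ+\frac{n-2}{2(n-1)}(\partial_iZ)^2+\frac{c_1}{2}(\partial_i\alpha)^2 .
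\end{aligned}
$$

The constraints give $K=-(\dot Z+\beta\dot\varphi)/c_2$ and $\alpha=-Z/c_1$. Substituting them,

$$
2\mathcal L_S=\frac{n}{n-1}\dot Z^2+\frac{(\dot Z+\beta\dot\varphi)^2}{c_2}+\dot\varphi^2-\Big(\frac1{c_1}-\frac{n-2}{n-1}\Big)(\partial_iZ)^2-(\partial_i\varphi)^2. \tag{13}
$$

For $n=3$ and $\beta=0$ this reproduces the known spin-0 speed [11].

By (6), the kinetic and gradient forms are both positive definite. Their difference, as a quadratic form in $(Z,\varphi)$, is

$$
\Big(2-\frac1{c_1}\Big)Z^2+\frac{(Z+\beta\varphi)^2}{c_2}\ \ge 0 .
$$

Both scalar squared speeds therefore lie in $(0,1]$.

*On every background, all short-wavelength modes have positive kinetic and gradient energy and are at most luminal. Gravitational waves are exactly luminal.*

### D. Flat extra dimensions: the inflationary solution

On the torus we choose $\eta=\xi$. Then $s_\xi=3\lambda^2\xi$, and $Y$ drops out of $T$:

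$$
T=\tau+pw,\qquad p=\frac{3\xi}{A}.
$$

Identity (24) below shows that $A>3\xi$, so $0<p<1$. The potential is $\hat W=U+\hat W_\Pi$, with

$$
U=\Lambda e^{-2pw}+\tfrac12e^{2(1-p)w}\operatorname{tr}M^{-1},
$$

$$
\hat W_\Pi=e^{-2(1-\xi)T}\,e^{2Y-2\xi pw}\operatorname{tr}(\Pi^TS^{-1}\Pi M).
$$

As a function of $(w,M)$, $U$ has compact sublevel sets. Its only critical point is its minimum,

$$
M=1,\qquad \tfrac32e^{2w}=\frac{p\Lambda}{1-p}. \tag{14}
$$

Also $|\nabla\hat W_\Pi|\le\text{const}\cdot\hat W_\Pi$, since the logarithm of a nonzero trace of this form has bounded gradient in the invariant metrics of $M$ and $S$.

The last equation of (11) reads

$$
A\vartheta'=-|z'|^2-2(1-\xi)\hat W_\Pi\le0 . \tag{15}
$$

So $\vartheta$ is bounded above, and the constraint bounds $z'$, $U$ and $\hat W_\Pi$. The solution thus exists for all $\hat t\ge0$. The pair $(w,M)$ stays in a compact set, on which the gradient and Hessian of $U$ are bounded.

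By (15), the function $|z'|^2+2(1-\xi)\hat W_\Pi$ is integrable, and by (11) its derivative is bounded. An integrable function with bounded derivative tends to zero (Barbalat's lemma [18]). Hence $z'\to0$ and $\hat W_\Pi\to0$.

To locate the limit, we use

$$
\langle z',\nabla U\rangle'=\operatorname{Hess}U(z',z')-\vartheta\langle z',\nabla U\rangle-|\nabla U|^2-\langle\nabla\hat W_\Pi,\nabla U\rangle .
$$

The function $\langle z',\nabla U\rangle$ is bounded. The first and last terms on the right are integrable, and the second is at most $\frac12|\nabla U|^2+\frac12\vartheta^2|z'|^2$. It follows that $|\nabla U|^2$ is integrable. Its derivative is bounded, so $\nabla U\to0$, and $(w,M)$ tends to (14).

The factor $\mathrm dt/\mathrm d\hat t=e^{-pw}$ has a positive limit, so the solution is complete in proper time. In the limit the constraint gives $A\theta^2=2\Lambda/(1-p)$, and $\dot Y\to0$ gives $\dot\Delta\to\xi\theta$. The contributions of $\dot M$, $\dot S$ and $\dot B$ to (2) vanish. We have obtained the following result.

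*For every expanding solution on the torus, with arbitrary initial $R,r,M,S,B,\phi$ and velocities obeying the constraint, three principal expansion rates tend to $H$ and the other $d$ tend to $-h$, where*

$$
H=\frac{1+d\xi}{n}\,\theta_I,\qquad h=\frac{3\xi-1}{n}\,\theta_I>0,\qquad \theta_I^2=\frac{2\Lambda}{A-3\xi}. \tag{16}
$$

The limit is itself an exact solution, with $R\propto e^{Ht}$, $r\propto e^{-ht}$ and $\dot\phi=H/\lambda$. For the example (8), $h/H=2/(3d+3)$. Unlike in [3], the total volume grows. This growth erases the unwanted anisotropies, while the axions maintain the wanted one.

The interval for $\xi$ cannot be enlarged. For $\xi\le1/3$ the extra dimensions do not contract, and for $\xi\ge1$ the term $W_\Pi\propto V^{2(\xi-1)}$ fails to decay on this solution.

The ansatz leaves out a homogeneous tilt of the aether, a shift, and axion velocities. These are odd under inversion, so they decouple from the other perturbations at linear order. A change of coordinates $x\to x+f(t)$, $y\to y+g(t)$ removes the shift, and the momentum constraint then sets the axion velocities to zero.

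For an orthonormal tilt $v$ along a direction with rate $H_i$, the quadratic Lagrangian on (16) is, up to a total derivative,

$$
\tfrac12V\big[c_1(\dot v+H_iv)^2-\beta\theta_I\dot\phi\,v^2\big].
$$

Its equation is

$$
\ddot v+\theta_I\dot v+m_i^2v=0,\qquad m_i^2=H_i(\theta_I-H_i)+\frac{\beta\theta_IH}{\lambda c_1}.
$$

For $H_i=H$, both terms of $m_i^2$ are positive because $\xi<1$. For $H_i=-h$, we use $\beta/\lambda>3\xi$, which follows from (23), and $c_1\le1$. These give

$$
\frac{n\,m_i^2}{\theta_I^2}>3\xi(1+d\xi)-(3\xi-1)\Big(1+\frac{3\xi-1}{n}\Big)>0 ,
$$

since $0<(3\xi-1)/n<d\xi$. Small tilts therefore decay in every direction.

### E. End of inflation compactification, using a flux

We now take the sphere. The function $P$ has a single minimum, at $b_*=\ln r_*$, where

$$
r_*^{2d-2}=\frac{Q^2}{d-1},\qquad P(b_*)=-\frac{(d-1)^2}{2r_*^2},\qquad P_{bb}(b_*)=\frac{2d(d-1)^2}{r_*^2}.
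$$

Write $\Lambda=-P(b_*)+\epsilon$ with $\epsilon\ge0$. Then $W_0(b)=\Lambda+P(b)\ge\epsilon$, and $\epsilon$ is the residual vacuum energy.

**The inflationary stage.** In the variables $\mathcal Z=(w,M,\dot M,\dot\Phi,\dot\Delta)$ the equations of motion are (27) below. At large $r$ they differ from the torus equations with $\Pi=0$, $S=1$ by $O(r^{-2})$, uniformly on compact sets of $\mathcal Z$.

The torus equations are autonomous in $\mathcal Z$, and Sec. III D shows that one equilibrium $\mathcal Z_I$ attracts all their solutions. This equilibrium is also Lyapunov stable, because the nonincreasing function $\vartheta$ has a strict minimum there.

We apply Malkin's theorem [19]. It states that an asymptotically stable equilibrium of a smooth autonomous system has the following property: for each $\delta>0$ there is $\delta'>0$ such that a solution starting within $\delta'$ of it stays within $\delta$, as long as any perturbation of the vector field is smaller than $\delta'$. Here the perturbation is smaller than $\delta'$ while $r$ exceeds some radius $r_1(\delta)$.

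Fix the initial $\mathcal Z$, and let the initial radius $r_0$ be large. By continuous dependence, the solution comes within $\delta'$ of $\mathcal Z_I$ in a time independent of $r_0$. It then has the rates (16), up to $O(\delta)$, until $r$ has shrunk to $r_1$. The number of e-folds of $R$ in this stage is therefore

$$
\mathcal N=\Big(\frac Hh+O(\delta)\Big)\ln\frac{r_0}{r_1}+O(1), \tag{17}
$$

which grows without bound with $r_0$.

**The effective potential.** To follow the solution further we choose $\eta=1/3$ in (12). Then $Y=-nb/3$, $s_\eta=s$, and

$$
T=\tau+pw-qb,\qquad A=C_4-\frac{s^2}{\lambda^2},\qquad p=\frac{s}{\lambda^2A},\qquad q=\frac{d\,(s-\lambda^2)}{3\lambda^2A}. \tag{18}
$$

From here on $A$ and $p$ have these values. By (25) and (26), we have $A,p,q>0$ and $p+q/d<1$. Hence $\nu=2q/(1-p)$ lies in $(0,2d)$. The potential

$$
\hat W=e^{2qb}\Big[W_0(b)\,e^{-2pw}+\tfrac12e^{2(1-p)w}\operatorname{tr}M^{-1}\Big] \tag{19}
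$$

is independent of $T$. Thus $A\vartheta'=-|z'|^2$. As before, $\hat W$ and $z'$ are bounded and the solution exists for all $\hat t\ge0$.

Minimizing (19) over $w$ and $M$ gives

$$
\hat W\ge\text{const}\cdot\big(e^{\nu b}W_0\big)^{1-p}.
$$

Since $0<\nu<2d$, the right side diverges both as $b\to+\infty$ and as $b\to-\infty$. So $b$ is bounded along every solution. By (19), $w$ is then bounded above, and $\mathrm dt=e^{qb-pw}\mathrm d\hat t$ shows that $t\to\infty$.

In general relativity the prefactor of $W_0$ would be $r^{-d}$, which produces the usual runaway. Here it is $r^{2q}$, and by (25) the condition $q>0$ is exactly the contraction condition $\xi>1/3$.

The critical points of $\hat W$ satisfy

$$
M=1,\qquad \tfrac32e^{2w}=\frac{pW_0}{1-p},\qquad \nu W_0+\partial_bW_0=0 . \tag{20}
$$

In terms of $\varrho=e^{-2b}$, the last equation is

$$
\nu\Lambda+\tfrac12(2-\nu)d(d-1)\varrho-\tfrac12(2d-\nu)Q^2\varrho^d=0 .
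$$

The left side is concave, is positive at $\varrho=0$, and tends to $-\infty$. It has exactly one positive root, which we denote by $b=b_\infty$.

We shall use LaSalle's argument [18]. The set of limit points of an orbit is invariant under the flow, and the monotone function $\vartheta$ is constant on it. Hence $z'=0$ on this set, and every limit point solves (20).

**The exit.** Consider first $\epsilon=0$. Then $b_\infty=b_*$ and $W_0(b_\infty)=0$, so (20) has no solution. If $w$ stayed bounded below along a sequence $\hat t\to\infty$, then (19) would bound $M$ along it and the orbit would have a limit point. This is impossible, so $w\to-\infty$. The bound on (19) then forces $W_0\to0$, that is,

$$
X=b-b_*\to0 .
$$

To find the expansion law we apply (11) once more, now with

$$
T=\tau+\kappa X,\qquad \kappa=\frac{d}{3C_4},\qquad m=\frac{dn}{3}+C_4\kappa^2 .
$$

Using $\Delta=(\tau-nb)/3$ in (9), we find

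$$
\mathcal K=-C_4\dot T^2+\dot\Phi^2+m\dot X^2+|\dot M|^2 .
$$

The potential is $\hat W_0+\hat W_\psi$, with $\hat W_0=e^{-2\kappa X}W_0$. Since $w=\lambda\Phi+s\tau+db/3$, the second term is $\hat W_\psi\propto e^{2\lambda\Phi+2sT+jX}\operatorname{tr}M^{-1}$ for a constant $j$. The equations are

$$
\begin{aligned}
C_4(\vartheta'+\vartheta^2)&=2\hat W_0+2(1+s)\hat W_\psi,\\
\Phi''+\vartheta\Phi'&=-2\lambda\hat W_\psi,\\
m(X''+\vartheta X')&=-\partial_X\hat W_0-j\hat W_\psi .
\end{aligned}
$$

The first shows that $(e^T)'$ is increasing, so $T\to\infty$. Now define

$$
J=C_4\vartheta+\mu\Phi'+\tfrac m2XX',\qquad \mu=\frac{s+1/2}{\lambda}.
$$

The three equations give

$$
J'+\vartheta J=2\hat W_0+\hat W_\psi+\tfrac m2X'^2-\tfrac12X\,\partial_X\hat W_0-\tfrac j2X\hat W_\psi .
$$

The function $\hat W_0$ has a nondegenerate double zero at $X=0$, so $\frac12X\partial_X\hat W_0=\hat W_0\,(1+O(X))$. By the constraint, all velocities are $O(\vartheta)$ and both potentials are $O(\vartheta^2)$. Using the constraint again,

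$$
J'+\vartheta J=\tfrac12\big(C_4\vartheta^2-\Phi'^2-|M'|^2\big)+O(|X|\vartheta^2).
$$

Subtract $(1-\gamma)\vartheta J$, for a constant $\gamma$, and maximize the right side over $\Phi'$. This yields

$$
J'+\gamma\vartheta J\le-\tfrac12\big[(1-2\gamma)C_4-(1-\gamma)^2\mu^2\big]\vartheta^2+O(|X|\vartheta^2).
$$

Condition (7) says that $C_4>4\mu^2/3$, which makes the bracket positive at $\gamma=1/3$. It is therefore positive for some $\gamma>1/3$. Since $X\to0$, the function $Je^{\gamma T}$ is eventually decreasing.

Moreover $|\Phi'|\le\sqrt{C_4}\,\vartheta$ and $\mu<\sqrt{C_4}$, so eventually $J\ge\text{const}\cdot\vartheta$ with a positive constant. Hence $\vartheta\le\text{const}\cdot e^{-\gamma T}$. Finally, $R$ is comparable to $e^{T/3}$, and $|\dot a|=O(\vartheta)$. We conclude as follows.

*For $\epsilon=0$, every expanding solution has $r\to r_*$ and $R\to\infty$, and at late times*

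$$
|\dot R|\le\text{const}\cdot R^{1-3\gamma}\to0,\qquad 3\gamma>1 . \tag{21}
$$

Thus $R=O(t^{1/(3\gamma)})$, and the comoving Hubble radius $1/|\dot R|$ grows without bound. The trapping of the extra dimensions ends inflation, with no step in any potential.

### F. Large time behavior and extra dimensional stabilization

Now let $\epsilon>0$, and return to the variables (18). Since $b$ is bounded and $W_0\ge\epsilon$, Eq. (19) bounds $w$ from both sides, and then it bounds $M$. Every orbit therefore stays in a compact set. Its limit points solve (20), which now has exactly one solution, so the orbit converges to that solution. There $W=W_0/(1-p)$, $\theta=3\dot a$ and $A\theta^2=2W$. This proves the final result.

*For $\epsilon>0$, every expanding solution, whatever its initial radius and velocities, is complete to the future and has*

$$
r\to e^{b_\infty},\qquad M\to1,\qquad \frac{\dot R}{R}\to H_\infty,\qquad H_\infty^2=\frac{2W_0(b_\infty)}{9A(1-p)} . \tag{22}
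$$

For small $\epsilon$, Eq. (20) gives

$$
b_\infty=b_*-\frac{\nu\epsilon}{P_{bb}(b_*)}+O(\epsilon^2),\qquad H_\infty^2=\frac{2\epsilon}{9A(1-p)}+O(\epsilon^2).
$$

The inflationary rate (16) is of order $1/r_*$, whereas $H_\infty$ is as small as desired. The radius remains heavy: as $\epsilon\to0$, the equation for $X$ gives it the squared mass $2d(d-1)^2/(mr_*^2)$.

By continuous dependence on $\epsilon$, a solution follows the corresponding $\epsilon=0$ solution for an arbitrarily long time. By (21), for given initial data and small enough $\epsilon$, the comoving Hubble radius grows by any prescribed factor between the inflationary stage and the final de Sitter phase.

## IV. DISCUSSION

We have shown that inflation compactification need not depend on a prepared shear. On the torus, any initial anisotropy evolves to three equally inflating and $d$ equally contracting dimensions. The number three is the number of axions, and the rates are set by the couplings. The violation (4) of the null energy condition is supplied by the scalar–aether coupling, which leaves all short-wavelength modes healthy.

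On the sphere, a single solution contains the whole history. It has a long inflation compactification, a trapping of the radius, an expansion that decelerates on average, and a slow de Sitter phase with static extra dimensions. The re-expansion found in [3] does not occur, and no expanding solution overshoots.

These results have limits. The global statements concern homogeneous solutions with untilted aether, and the tilt was treated only linearly, on the inflationary solution. Inhomogeneous perturbations were treated at short wavelengths. This leaves out the primordial spectra and the low multipoles of the sphere, some of which can be unstable in general relativity for $d\ge4$ [20]. The smallness of $\epsilon$ is the usual tuning of the cosmological constant. The aether couplings are of order one, so a realistic model would have to reduce them after the exit and include reheating.

## V. IDENTITIES

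The definition of $\xi$ is equivalent to

$$
\lambda\beta=3\lambda^2\xi+\frac{1+d\xi}{n}. \tag{23}
$$

For $\eta=\xi$, Eq. (12) gives $A=C-3\xi(\lambda\beta-1/n)$. Eliminating $\beta$ with (23),

$$
A-3\xi=c_2+\frac{(1+d\xi)^2}{n^2\lambda^2}+\frac{3d\xi^2-3(d+1)\xi+d+2}{n}>0 . \tag{24}
$$

The inequality holds because the last numerator has discriminant $-3(d+3)(d-1)\le0$.

For $\eta=1/3$, Eq. (23) gives

$$
s-\lambda^2=(3\xi-1)\Big(\lambda^2+\frac d{3n}\Big)>0 . \tag{25}
$$

With $A$ as in (18), condition (7) gives

$$
\lambda^2A=\lambda^2C_4-s^2>\frac{s^2+4s+1}{3}>s+\frac{s-\lambda^2}{3}>0 . \tag{26}
$$

Dividing by $\lambda^2A$ shows that $p+q/d<1$.

On the sphere, the equations that follow from (9) in proper time are

$$
\begin{gathered}
\dot w=\lambda\dot\Phi+\Big(\lambda\beta-\frac1n\Big)\theta-\frac dn\dot\Delta,\qquad \ddot\Phi+\theta\dot\Phi=-2\lambda W_\psi,\\
\ddot\Delta+\theta\dot\Delta=\frac23W_\psi+\frac{\partial_bP}{d},\qquad \frac{D\dot M}{\mathrm dt}+\theta\dot M=-\nabla_MW_\psi,\\
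C\theta^2=\dot\Phi^2+\frac{3d}{n}\dot\Delta^2+|\dot M|^2+2(\Lambda+W_\psi+P).
\end{gathered}\tag{27}
$$

For $P=0$ they are solved by $M=1$, $\theta=\theta_I$, $\dot\Delta=\xi\theta_I$, $\dot\Phi=-3\lambda\xi\theta_I$ and $W_\psi=\frac32\xi\theta_I^2$. This checks (16) directly.
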